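\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\coH}{\overline{\mathcal{H}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\barG}{\overline{G}}
\newcommand{\at}{a_{\mathrm t}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{bfenumerate}
{\mbox{}\begin{enumerate}[label=\arabic*.,font=\upshape\bfseries,nosep]}{\end{enumerate}}

\title{Circular-arc hypergraphs:\\ Exact rigidity via ordinary connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{arc ordering} of a hypergraph $\calH$ places its vertices on a circle so that all hyperedges become arcs. It is \emph{tight} if nested arcs always have a common endpoint. K\"obler, Kuhnert, and Verbitsky proved that a twin-free, strictly connected hypergraph has at most one tight arc ordering up to reversal. We remove both assumptions. Whenever $\calH$ has a tight arc ordering, we express the number of such orderings by a closed formula involving only twin classes and the ordinary connected components of $\calH$ or its complement. This gives a necessary and sufficient condition for uniqueness.

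The same authors proved that the closed neighborhood hypergraph $\calN[G]$ of a connected, twin-free, proper circular-arc graph with non-bipartite complement has a unique arc ordering. We extend this theorem from symmetric matrices with unit diagonal to arbitrary matrices with circular ones in both rows and columns, and we identify the obstructions to uniqueness in this class. As applications, we find the exact number of arc orderings of $\calN[G]$ for every twin-free concave-round graph $G$ and prove a uniqueness theorem for proper circular-arc bigraphs.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Rigidity of circular-arc hypergraphs}

Let $\calH$ be a hypergraph on a set $V$ of $n\ge3$ vertices. We identify $\calH$ with its set of hyperedges. A circular ordering of $V$ in which all hyperedges are arcs is an \emph{arc ordering}, and $\calH$ is \emph{circular-arc (CA)} if it has one. \emph{Interval orderings} and \emph{interval hypergraphs} are the linear counterparts. The sets $\emptyset$ and $V$ impose no constraint, and we always discard them from $\calH$. An ordering is \emph{tight} if any two nested hyperedges have a common endpoint. We write $a(\calH)$ for the number of arc orderings and $\at(\calH)$ for the number of tight ones, both counted up to reversal.

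Two vertices are \emph{twins} if they belong to the same hyperedges. Two sets are \emph{comparable} if one contains the other, and a \emph{chain} is a family of pairwise comparable sets. Sets $A,B\subseteq V$ \emph{cross} if $A\cap B$, $A\setminus B$, $B\setminus A$, and $V\setminus(A\cup B)$ are all nonempty. Call $\calH$ \emph{strictly connected} if every vertex is in a hyperedge and any two hyperedges are linked by a sequence of hyperedges whose consecutive members cross or are comparable. The closed neighborhoods of the vertices of a graph $G$ form the hypergraph $\calN[G]$, and the open neighborhoods form $\calN(G)$. We call $G$ twin-free if $\calN[G]$ is.

Building on the work of Chen and Yesha~\cite{CY} on interval hypergraphs, K\"obler, Kuhnert, and Verbitsky obtained the following results.

\begin{theorem}[{\cite[Theorems 1.3.2 and 3.7]{KKV}}]\label{thm:kkv}
\begin{bfenumerate}
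\item If $\calH$ is twin-free and strictly connected, then $\at(\calH)\le1$.
\item Let $G$ be a twin-free, connected, proper circular-arc graph. If $\barG$ is non-bipartite, then $a(\calN[G])=1$. If $\barG$ is bipartite and connected, then $\at(\calN[G])=2$.
\end{bfenumerate}
\end{theorem}

\noindent
We strengthen both parts.\footnote{The convention $V\notin\calH$ is needed in part~1. Otherwise a four-element set together with its singletons would be a counterexample.}

Criteria for $a(\calH)=1$ are given by Quilliot~\cite{Q} and in~\cite[Lemma~4.1]{KKV}. All arc orderings of a given hypergraph are encoded in the PC-tree of Hsu and McConnell~\cite{HM}, and tight orderings reduce to arc orderings of an auxiliary hypergraph~\cite{KKVcan,Safe21}. Thus, $a(\calH)$ and $\at(\calH)$ can be computed for each particular input. These tools leave open which trees actually occur for tight orderings or for neighborhood hypergraphs. We show that the possibilities are very limited and are governed by connectedness in the ordinary sense.

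\subsection{Tight orderings}

The \emph{components} of $\calH$ are the parts of the finest partition of $V$ such that each hyperedge lies within a part. In particular, every isolated vertex is a component. We call $\calH$ \emph{connected} if it has one component. The \emph{complement} $\coH=\{V\setminus R: R\in\calH\}$ has the same arc orderings and the same tight arc orderings as $\calH$. Hence, the assumption in part~1 of the next theorem can always be met by passing to $\coH$.

\begin{theorem}\label{thm:tight}
Let $\calH$ be any hypergraph that has a tight arc ordering.
\begin{bfenumerate}
\item Assume that $\calH$ is disconnected or that both $\calH$ and $\coH$ are connected. Let $\calH$ have $c$ components, of which $d$ contain a pair of non-twin vertices. Then
\[
\at(\calH)=(c-1)!\;2^{d-1}\prod_T|T|!\,,
\]
where $T$ ranges over the twin classes of non-isolated vertices.
\item If $\calH$ is twin-free and $n\ge4$, then $\at(\calH)=1$ if and only if each of $\calH$ and $\coH$ has a component with at least $n-1$ vertices.
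\end{bfenumerate}
\end{theorem}

A twin-free, strictly connected hypergraph satisfies the condition in part~2, because sets that cross or are comparable intersect, and so do their complements. The converse fails. On $V=\{1,\dots,n\}$ with $n\ge4$, take the hyperedges $\{1,\dots,i\}$ for odd $i<n$ and $\{i+1,\dots,n\}$ for even $i<n$. This hypergraph is twin-free and tightly ordered, and both it and its complement are connected. However, no hyperedge of the first kind crosses or is comparable with one of the second kind.

\subsection{Doubly circular-arc hypergraphs}

The \emph{dual} $\calH^*$ has the vertex set $\calH$ and the hyperedges $v^*=\{R\in\calH: v\in R\}$ for $v\in V$. We call $\calH$ \emph{doubly CA} if both $\calH$ and $\calH^*$ are CA. In matrix terms, this is the circular ones property for rows and columns, whose forbidden submatrices were found by Safe~\cite{Safe20}. The hypergraphs in Theorem~\ref{thm:kkv}.2 are doubly CA because their matrices are symmetric. The proof in~\cite{KKV} depends on the fact that each vertex lies in its own neighborhood and divides it into two cliques. It turns out that rigidity needs neither symmetry nor a diagonal.

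\begin{theorem}\label{thm:wind}
Let $\calH$ be doubly CA, and suppose that none of $\calH$, $\coH$, $\calH^*$, and $\coH^{\,*}$ is an interval hypergraph. Then all arc orderings of $\calH$ are tight. If $\calH$ is also twin-free, then $a(\calH)=1$.
\end{theorem}

To cover interval hypergraphs as well, we have to name the obstructions. Let $\emptyset\ne X\subsetneq V$ and $Y=V\setminus X$. We say that $X$ \emph{decomposes} $\calH$ if one of the following holds:
\begin{itemize}[nosep]
\item every hyperedge is contained in $X$ or in $Y$;
\item every hyperedge contains $X$ or $Y$;
\item every hyperedge is comparable with $X$.
\end{itemize}
If there is no such $X$, then $\calH$ is \emph{indecomposable}. The three cases correspond to the three operations in the canonical decomposition of bipartite graphs due to Fouquet, Giakoumakis, and Vanherpe~\cite{FGV}. The first two say that $\calH$ or $\coH$ is disconnected. The third says that the incidence digraph, with $v\to R$ for $v\in R$ and $R\to v$ otherwise, is not strongly connected. Let $\calH'$ be obtained from $\calH$ by deleting the hyperedges of sizes $1$ and $n-1$.

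\begin{theorem}\label{thm:crit}
Let $\calH$ be doubly CA, and suppose that $\calH'$ is not a union of two chains. Then $a(\calH)=1$ if and only if $\calH'$ is twin-free and is not decomposed by any $X$ with $1<|X|<n-1$.
\end{theorem}

Examples in Section~\ref{s:doubly} show that neither the assumption on the dual nor the one on chains can be omitted.

We can also count the orderings. A hyperedge \emph{cuts} a set if it contains some but not all of its elements. A set $\{x_1,\dots,x_k\}$ with $k\ge2$ is a \emph{tail} of $\calH$ if, for a suitable numbering, the hyperedges cutting it are exactly $\{x_1,\dots,x_i\}$ for $1\le i<k$. For a component $U$, let $m(U)$ be the number of sets $X\subseteq U$ with $|X|\ge2$ that are tails or are comparable with all hyperedges in $U$. A \emph{fork} in $U$ consists of disjoint hyperedges $A,B\subset U$ and a vertex $z\in U\setminus(A\cup B)$ such that every hyperedge in $U$ lies in $A$, lies in $B$, or contains $A\cup B\cup\{z\}$.

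\begin{theorem}\label{thm:count}
Let $\calH$ be twin-free and doubly CA.
\begin{bfenumerate}
\item If $\calH$ is indecomposable and is not a union of two chains, then $a(\calH)=2^t$, where $t$ is the total number of tails of $\calH$ and of $\coH$.
\item If $\calH$ has $c\ge2$ components, of which $f$ have a fork, then
\[
a(\calH)=(c-1)!\;2^{m-1}\,(3/8)^f,\qquad\text{where } m=\sum_U m(U).
\]
\item If $\calH$ and $\coH$ are connected, then $a(\calH)=2^\alpha3^\beta$ for some integers $\alpha\ge0$ and $\beta\in\{0,1,2\}$.
\end{bfenumerate}
\end{theorem}

\subsection{The neighborhood hypergraphs of concave-round graphs}

A graph $G$ is \emph{concave-round} if $\calN[G]$ is CA~\cite{BHY}. Tucker~\cite{T} showed that this class contains all proper circular-arc graphs and that its other members have bipartite complements. For a bipartite complement, Theorem~\ref{thm:kkv}.2 deals only with tight orderings. It is observed in~\cite{KKV} that there can be exponentially many non-tight ones. In Section~\ref{s:graphs} we determine $a(\calN[G])$ for all twin-free concave-round graphs. In particular, we characterize the graphs with connected bipartite complement for which this number is two.

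\subsection{Intersection representations of bigraphs}

Deng, Hell, and Huang~\cite{DHH} proved a uniqueness theorem for proper circular-arc graphs, which is rederived in~\cite{KKV} from Theorem~\ref{thm:kkv}. In Section~\ref{s:bigraphs} we obtain an analog for proper circular-arc bigraphs. If such a bigraph is twin-free and connected and has a connected bipartite complement, then the circular orders of its two families of arcs are unique up to simultaneous reversal.

\section{Splits and tight orderings}\label{s:tight}

A \emph{split} of $\calH$ is a partition $\{X,Y\}$ of $V$ with $|X|,|Y|\ge2$ such that $X$ crosses no hyperedge. We call $X$ and $Y$ its \emph{sides}. Two splits cross if their sides do. We say that a set $Q$ \emph{holds} a hyperedge $R$ \emph{positively} if $R\subseteq Q$, and \emph{negatively} if $V\setminus R\subseteq Q$. This is the \emph{sign} of $R$ in $Q$. A set is \emph{occupied} if it holds some hyperedge.

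The only external result needed for Theorems~\ref{thm:tight}--\ref{thm:count} is the following. A \emph{branch} at a node of a tree is the set of leaves reached through one of the incident edges.

\begin{theorem}[Hsu and McConnell~\cite{HM}; see also {\cite[Section~2]{Curtis}}]\label{thm:pc}
For every CA hypergraph there is a plane tree with leaf set $V$, whose inner nodes have degree at least $3$ and are labeled P or C, with the following properties.
\begin{bfenumerate}
\item A set $X$ with $\emptyset\ne X\subsetneq V$ crosses no hyperedge exactly when it is the set of leaves on one side of an edge or a union of branches at a P-node.
\item The arc orderings are exactly the circular leaf orders obtained by permuting the edges at P-nodes and reversing their order at C-nodes.
\end{bfenumerate}
\end{theorem}

Call a P-node \emph{wide} if its degree is at least $4$, and let $e$ be the number of edges joining two inner nodes. Since there are $e+1$ inner nodes,
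\begin{equation}\label{eq:pc}
a(\calH)=2^e\prod_{p\text{ wide}}\frac{(\deg p-1)!}{2}.
\end{equation}
The $e$ splits given by edges are crossed by no split. A wide node of degree $k$ gives $2^{k-1}-k-1$ further splits, each crossed by another one. In particular, $a(\calH)=1$ exactly when $\calH$ has no split, which is Quilliot's criterion~\cite{Q}.

At a wide node, every hyperedge $R$ is held by a branch. Indeed, if each of $R$ and $V\setminus R$ met two branches, we could divide the branches into two groups separating both pairs, and the union of either group would cross $R$. It follows that in a twin-free hypergraph at most one branch at a wide node is unoccupied.

We first treat disconnected hypergraphs. For a component $U$, let $\calH_U$ consist of the hyperedges in $U$, on the vertex set $U\cup\{\infty\}$, where $\infty$ is a new isolated vertex. Let $i(U)$ and $i_{\mathrm t}(U)$ be the numbers of interval orderings and of tight interval orderings of these hyperedges on $U$. Here an ordering and its reverse are counted separately. For $|U|\ge2$, cutting the circle at $\infty$ gives $i(U)=2a(\calH_U)$ and $i_{\mathrm t}(U)=2\at(\calH_U)$.

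\begin{lemma}\label{lem:comp}
A CA hypergraph $\calH$ with $c\ge2$ components is an interval hypergraph, and
\[
a(\calH)=\frac{(c-1)!}{2}\prod_U i(U),\qquad
\at(\calH)=\frac{(c-1)!}{2}\prod_U i_{\mathrm t}(U).
\]
\end{lemma}

\begin{proof}
The union of two intersecting arcs is an arc, so every component is an arc in every arc ordering. An arc ordering therefore amounts to a circular arrangement of the components together with an interval ordering of each. Nested hyperedges lie in the same component, so tightness can be checked componentwise. Cutting the circle between two components gives an interval ordering.
\end{proof}

Call $\calH$ \emph{cohesive} if neither $\calH$ nor $\coH$ has two components that contain hyperedges. This holds if $\calH$ and $\coH$ are connected. It also holds for $\calH_U$, as the complements of all its hyperedges contain $\infty$.

Suppose that $V$ is partitioned into nonempty sets $X$ and $Y$ that cross no hyperedge. Put
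\[
\calA_X=\{R\in\calH:R\subsetneq X\},\qquad \calB_X=\{R\in\calH:R\supsetneq X\},
\]
and define $\calA_Y$ and $\calB_Y$ likewise. Every hyperedge other than $X$ and $Y$ is in exactly one of these four families. The hyperedges cutting $X$ form $\calA_X\cup\calB_Y$, and those cutting $Y$ form $\calA_Y\cup\calB_X$.

\begin{lemma}\label{lem:sandwich}
Every split of a twin-free, cohesive hypergraph has a side $X$ for which both $\calA_X$ and $\calB_X$ are nonempty.
\end{lemma}

\begin{proof}
As there are no twins, $\calA_X\cup\calB_Y$ and $\calA_Y\cup\calB_X$ are nonempty. Suppose that neither side has the stated property. If $\calA_X\ne\emptyset$, we obtain in turn $\calB_X=\emptyset$, $\calA_Y\ne\emptyset$, and $\calB_Y=\emptyset$. Then every hyperedge lies in $X$ or in $Y$, and both sides contain one. If $\calA_X=\emptyset$, we obtain in turn $\calB_Y\ne\emptyset$, $\calA_Y=\emptyset$, and $\calB_X\ne\emptyset$, and the same conclusion holds for $\coH$. Both contradict cohesiveness.
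\end{proof}

\begin{lemma}\label{lem:cohesive}
Let $\calH$ be cohesive, with twin classes $T_1,\dots,T_q$, where $q\ge3$. If $\calH$ has a tight arc ordering, then $\at(\calH)=\prod_j|T_j|!$.
\end{lemma}

\begin{proof}
Nested arcs $A\subsetneq B$ have a common endpoint exactly when $B\setminus A$ is an arc. As noted in~\cite{KKVcan,Safe21}, the tight arc orderings of $\calH$ are therefore the arc orderings of the hypergraph $\calH^\Subset$ obtained by adding all such differences.

Suppose first that $\calH$ is twin-free. A split of $\calH^\Subset$ would be a split of $\calH$. By Lemma~\ref{lem:sandwich}, it would have a side $X$ with $A\subsetneq X\subsetneq B$ for some $A,B\in\calH$. But then $B\setminus A$ crosses $X$. Thus $\calH^\Subset$ has no split, and $\at(\calH)=1$.

In general, we claim that every twin class $T$ is an arc in every tight arc ordering. Otherwise there are $u,v\in T$ such that both open arcs $I$ and $J$ between $u$ and $v$ contain vertices outside $T$. Every hyperedge is held by $I$ or by $J$. Both arcs are occupied, since each contains a vertex that is not a twin of $u$. If one of them holds $A$ positively and the other holds $B$ negatively, then $A\subsetneq B$ and $B\setminus A$ is not an arc, contradicting tightness. Hence all hyperedges have the same sign. This contradicts cohesiveness and proves the claim.

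Consequently, a tight arc ordering is given by linear orders of the twin classes and a tight arc ordering of the hypergraph obtained by contracting each class to a vertex. That hypergraph is twin-free and cohesive, so its ordering is unique up to reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
{\bf 1.} A connected hypergraph has at least three twin classes, since $V$ is not a hyperedge. If $\calH$ and $\coH$ are connected, then $c=d=1$ and Lemma~\ref{lem:cohesive} gives the formula.

Let $c\ge2$, and let $U$ be a component. If the vertices of $U$ are pairwise twins, then $i_{\mathrm t}(U)=|U|!$. Otherwise Lemma~\ref{lem:cohesive} applies to $\calH_U$ and gives $i_{\mathrm t}(U)=2\prod_{T\subseteq U}|T|!$. Now use Lemma~\ref{lem:comp}.

{\bf 2.} If the condition holds, apply part~1 to $\calH$ or $\coH$, with $c\le2$ and $d=1$. If it fails, say for $\calH$, then $c\ge4$, or $c=3$ and $d\ge1$, or $c=d=2$. In each case $(c-1)!\,2^{d-1}>1$.
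\end{proof}

\section{Doubly circular-arc hypergraphs}\label{s:doubly}

Given an arc ordering, identify $V$ with $\bbZ/n\bbZ$. A \emph{lift} of a hyperedge $R$ is an interval $[s,t)$ of integers that projects bijectively onto $R$. A \emph{monotone list} is a sequence $[s_i,t_i)$, $i\in\bbZ$, that consists of all lifts of all hyperedges and in which both $s_i$ and $t_i$ are nondecreasing. This is a version of the monotone circular property of~\cite{Basu}, whose relation to tightness is studied in~\cite{Safe21}. We need only the easy direction.

\begin{lemma}\label{lem:mono}
An arc ordering that admits a monotone list is tight.
\end{lemma}

\begin{proof}
Nested hyperedges have nested lifts $[s_i,t_i)\subsetneq[s_j,t_j)$. Monotonicity forces $s_i=s_j$ if $i<j$, and $t_i=t_j$ if $i>j$.
\end{proof}

The idea behind Theorem~\ref{thm:wind} is to go once around the dual circle and record how often the endpoints of the current hyperedge wind around $V$.

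\begin{proof}[Proof of Theorem~\ref{thm:wind}]
Fix any arc ordering of $\calH$, and let $R_0,R_1,\dots,R_k=R_0$ be the hyperedges in an arc ordering of $\calH^*$. If $R_i\cap R_{i+1}=\emptyset$, cutting the dual circle between these two hyperedges gives an interval ordering of $\calH^*$. Hence $R_i\cap R_{i+1}\ne\emptyset$. The same argument for $\coH^{\,*}$ shows that $R_i\cup R_{i+1}\ne V$.

Choose lifts $[s_i,t_i)$ of $R_i$ for $0\le i\le k$ so that consecutive lifts intersect. Then $s_k=s_0+wn$ and $t_k=t_0+wn$ for an integer $w$. Say that $s$ \emph{passes} a vertex in step $i$ if the vertex is the residue of an integer $x$ with $\min(s_i,s_{i+1})\le x<\max(s_i,s_{i+1})$. Define passes of $t$ in the same way.

The union of two consecutive lifts is an interval that does not project onto $V$, so it projects injectively. Thus, in step $i$ no vertex is passed twice, and the passed vertices form the symmetric difference of $R_i$ and $R_{i+1}$. Since each $v^*$ is an arc of the dual circle,
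\begin{equation}\label{eq:pass}
\text{every vertex is passed at most twice in total by $s$ and $t$.}
\end{equation}

Suppose that $w=0$. Let $s_i$ be the least left end and $t_j$ the greatest right end of the chosen lifts. Put $x=s_i+n$. If $t_j\le x$, all these lifts lie in $[s_i,x)$, and $\calH$ is an interval hypergraph. So $t_j>x$, and we have
\[
t_i\le x<t_j\qquad\text{and}\qquad s_i\le x-n<s_j,
\]
because every lift has fewer than $n$ elements. Both $s$ and $t$ return to their initial values, so each of them passes the residue of $x$ at least twice. This contradicts~\eqref{eq:pass}.

Hence $w\ne0$. By~\eqref{eq:pass},
\[
2|w|n\le\sum_i|s_{i+1}-s_i|+\sum_i|t_{i+1}-t_i|\le2n.
\]
Thus $|w|=1$, and both sequences are monotone in the direction given by the sign of $w$. Reversing the dual order if necessary and extending the sequences periodically, we obtain a monotone list. The ordering is tight by Lemma~\ref{lem:mono}.

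Finally, $\calH$ and $\coH$ are connected by Lemma~\ref{lem:comp}. If $\calH$ is twin-free, Theorem~\ref{thm:tight} gives $a(\calH)=\at(\calH)=1$.
\end{proof}

The remaining results rest on the next lemma, which shows how the dual ordering restricts the hyperedges inside a side of a split.

\begin{lemma}\label{lem:chain}
Let $\calH$ be cohesive and doubly CA, and let $\{X,Y\}$ be a split. If there are hyperedges $B\supsetneq X$ and $C\subseteq Y$, then $\calA_X$ is a chain.
\end{lemma}

\begin{proof}
Fix an arc ordering of $\calH^*$. There are two paths from $B$ to $C$ on the dual circle. For each $x\in X$, the arc $x^*$ contains $B$ and avoids $C$. Therefore, along either path the sets $R\cap X$ decrease under inclusion.

Suppose that $A,A'\in\calA_X$ are incomparable. Then they lie on different paths. Let $\calC$ be the open arc of the dual circle between $A$ and $A'$ that contains $C$. It does not contain $B$. For $R\in\calC$, the set $R\cap X$ lies in $A$ or in $A'$, so $R\not\supseteq X$.

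For $y\in Y$, the arc $y^*$ avoids $A$ and $A'$, so it is either contained in $\calC$ or disjoint from $\calC$. Put $Z=\{y\in Y:y^*\subseteq\calC\}$. Then $C\subseteq Z$ and $B\cap Z=\emptyset$.

Consider any hyperedge $R$ meeting $Z$. We have $R\in\calC$, which implies $R\cap Y\subseteq Z$. In particular, $R$ avoids the nonempty set $B\cap Y$. So $R$ meets $Y$ and contains neither $X$ nor $Y$. Since $R$ does not cross $X$, it is disjoint from $X$. Hence $R\subseteq Z$.

Thus $Z$ is a union of components that contains $C$ and avoids $B$. This contradicts cohesiveness.
\end{proof}

\begin{lemma}\label{lem:splits}
Let $\calH$ be twin-free, cohesive, and doubly CA. If $\calH$ is not a union of two chains, then every split has a side that is comparable with all hyperedges or is a tail of $\calH$ or $\coH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sandwich}, we can name the sides so that $\calA_X$ and $\calB_X$ are nonempty. If some hyperedge lies in $Y$, then $\calA_X$ is a chain by Lemma~\ref{lem:chain}. If some hyperedge contains $Y$, then $\calB_X$ is a chain by the same lemma, applied to $\coH$ with the sides exchanged. We may assume that some hyperedge is not comparable with $X$, and hence is comparable with $Y$.

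\smallskip
\emph{Case 1: $\calB_Y=\emptyset$.} Then some hyperedge lies in $Y$. So $\calA_X$ is a chain, and it consists of all hyperedges cutting $X$. As there are no twins, it has members of all sizes $1,\dots,|X|-1$. Thus $X$ is a tail of $\calH$.

\smallskip
\emph{Case 2: $\calA_Y=\emptyset$.} Then some hyperedge contains $Y$. So $\calB_X$ is a chain, and it consists of all hyperedges cutting $Y$. As in Case~1, $Y$ is a tail of $\coH$.

\smallskip
\emph{Case 3: $\calA_Y$ and $\calB_Y$ are nonempty.} The first paragraph now applies to both sides, so all four families are chains. Then $\calH$ is covered by the two chains
\begin{equation}\label{eq:two}
\calA_X\cup\{X\}\cup\calB_X\qquad\text{and}\qquad\calA_Y\cup\{Y\}\cup\calB_Y,
\end{equation}
contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The hypergraph $\calH'$ is doubly CA and has the same arc orderings as $\calH$. It has a hyperedge, so $n\ge4$. A pair of twins of $\calH'$ is a side of a split, and so is a decomposing set $X$ with $1<|X|<n-1$. Hence the conditions are necessary.

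Suppose that they hold. In $\calH'$ and in its complement, each component containing a hyperedge has at least two vertices. If there were two such components, either of them would be a forbidden decomposing set. So $\calH'$ is cohesive. Neither $\calH'$ nor its complement has a tail, since a tail requires a hyperedge of size~$1$. By Lemma~\ref{lem:splits}, there is no split.
\end{proof}

To see that both assumptions are needed, consider the following hypergraphs on $\{1,\dots,6\}$, with sets written as strings:
\[
\{23,\ 1234,\ 3456,\ 45\}\qquad\text{and}\qquad\{12,\ 23,\ 1234,\ 45,\ 56,\ 6123\}.
\]
Both are CA, twin-free, and indecomposable, and neither has a hyperedge of size $1$ or $5$. Nevertheless, both have the split $\{123,456\}$. The first is doubly CA but is a union of two chains. The second is not a union of two chains, but its dual is not CA.

\section{Counting arc orderings}\label{s:count}

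In view of~\eqref{eq:pc}, the main task is to control the wide nodes of the PC-tree.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
{\bf 1.} Both $\calH$ and $\coH$ are connected, so Lemma~\ref{lem:splits} shows that every split has a side that is a tail of $\calH$ or $\coH$. Conversely, let $X$ be such a tail and $Y=V\setminus X$. Then $X$ crosses no hyperedge, and $Y\ne\emptyset$ because $\calH$ is not a chain. Hence $X$ is a tail of only one of $\calH$ and $\coH$. If $Y$ were a singleton or a tail too, both families in~\eqref{eq:two} would be chains. Thus there are exactly $t$ splits, and it remains to exclude wide nodes.

Suppose that there is a wide node. Group its branches into four nonempty unions $Q_1,\dots,Q_4$. Each hyperedge is held by one of them, and at most one of them is unoccupied. Each of the three ways of pairing these sets gives a split, one side of which is a tail.

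Let $Q_i\cup Q_j=\{x_1,\dots,x_k\}$ be a tail of $\calH$. The hyperedge $\{x_1,\dots,x_{k-1}\}$ can only be held positively, so it equals one of the two sets, say $Q_i$. Any hyperedge held by $Q_i$ or $Q_j$ cuts the tail and hence is a subset of $Q_i$. Thus $Q_j$ is unoccupied, and all hyperedges held by $Q_i$ have the same sign. The same conclusion follows for a tail of $\coH$.

Let $Q_4$ be the unoccupied set. Considering all three pairings, we see that each of $Q_1,Q_2,Q_3$ holds hyperedges of one sign only. Passing to $\coH$ and renumbering if necessary, assume that this sign is positive for $Q_1$ and $Q_2$. If it is positive for $Q_3$, then $\calH$ is disconnected. If it is negative, all hyperedges are comparable with $V\setminus Q_3$. Both contradict indecomposability.

\medskip
{\bf 2.} By Lemma~\ref{lem:comp}, it suffices to prove that $i(U)=2^{m(U)}$ if the component $U$ has no fork, and $i(U)=3\cdot2^{m(U)-3}$ otherwise. This is clear for $|U|=1$. Let $|U|\ge2$. We work in $\calH_U$, which is twin-free, cohesive, and doubly CA.

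Call $X\subseteq U$ a \emph{module} if $|X|\ge2$ and every hyperedge is disjoint from $X$ or comparable with $X$. The modules other than $U$ are exactly the sides of splits that avoid $\infty$. Every set counted by $m(U)$ is a module. Conversely, suppose that a module $X$ is incomparable with some hyperedge $C$. Then $C\cap X=\emptyset$ and $X\ne U$. As $U$ is a component, some hyperedge meets both $X$ and $U\setminus X$, and it must properly contain $X$. By Lemma~\ref{lem:chain}, the hyperedges cutting $X$ form a chain inside $X$. Since there are no twins, $X$ is a tail. Thus there are $m(U)$ modules and $m(U)-1$ splits.

A fork $A,B,z$ gives three pairwise crossing modules
\begin{equation}\label{eq:fork}
A\cup B,\qquad A\cup\{z\},\qquad B\cup\{z\}.
\end{equation}
There is at most one fork. Indeed, $A$ and $B$ are the maximal ones among the hyperedges that are disjoint from some other hyperedge. Moreover, by twin-freeness, $z$ is the only vertex outside $A\cup B$ that belongs to all hyperedges not contained in $A$ or $B$.

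We show that any two crossing modules $X$ and $Z$ arise from a fork. A hyperedge meeting $X\cup Z$ either contains $X\cup Z$ or lies in one of the three parts $X\setminus Z$, $X\cap Z$, and $Z\setminus X$. So the union of any two parts is a module. As there are no twins, at least two parts contain hyperedges. Call them $A$ and $B$.

The module $A\cup B$ is cut by two disjoint hyperedges. It is therefore not a tail and must be comparable with all hyperedges. Hence no hyperedge lies in the third part or is disjoint from $X\cup Z$. By twin-freeness, the third part is a singleton $\{z\}$. The module $A\cup\{z\}$ is incomparable with a hyperedge in $B$, so it is a tail. It thus contains a hyperedge of size $|A|$, which can only be $A$. Likewise, $B$ is a hyperedge. So $A,B,z$ is a fork, and $X$ and $Z$ occur in~\eqref{eq:fork}.

If there is no fork, no two splits cross, and~\eqref{eq:pc} gives $a(\calH_U)=2^{m(U)-1}$. If there is one, exactly three splits are crossed by others. Then there is a single wide node, its degree is $4$, and $a(\calH_U)=3\cdot2^{m(U)-4}$. Doubling these numbers gives $i(U)$.

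\medskip
{\bf 3.} No hyperedge $B$ contains three pairwise disjoint hyperedges $A_1,A_2,A_3$. Otherwise, pick a vertex in each $A_i$. The dual arcs of these vertices force $B$ to be adjacent to all three $A_i$ in the circular order induced on the four hyperedges. The same applies to $\coH$.

It follows that \emph{all hyperedges held by five or more pairwise disjoint occupied sets have the same sign}. Indeed, otherwise we could choose one hyperedge for each set so that both signs occur. Then three of them have one sign and a fourth has the other, which gives the excluded configuration in $\calH$ or $\coH$.

Since $\calH$ and $\coH$ are connected, both signs occur among the branches at each wide node. So a wide node has at most four occupied branches, and its degree is at most $5$.

Suppose that there are three wide nodes, or two of which one has degree $5$. Let $S$ be the smallest subtree containing these nodes. Call a branch at one of them \emph{outer} if its edge is not in $S$. The outer branches are pairwise disjoint. There are at least $12-4=8$ of them in the first case and at least $9-2=7$ in the second. At most one per node is unoccupied, so at least five are occupied. Passing to $\coH$ if necessary, we may assume that they hold hyperedges only positively.

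Let $p$ be a leaf of $S$, and let $Q$ be the only branch at $p$ that is not outer. Let $X$ be the union of two occupied outer branches at $p$. Then $X$ is a side of a split, and $\calA_X$ is not a chain. Some hyperedge $B$ is held negatively at $p$, necessarily by $Q$, and so $B\supsetneq X$. An occupied outer branch at another leaf of $S$ provides a hyperedge $C\subseteq Q$. This contradicts Lemma~\ref{lem:chain}.

Hence there is at most one wide node, of degree $4$ or $5$, or there are two of degree $4$. The product in~\eqref{eq:pc} is therefore $1$, $3$, $12$, or $9$.
\end{proof}

The bound $\beta\le2$ is attained. On $V=\{1,\dots,6\}$, take the hyperedges $\{1\}$, $\{1,2,3\}$, $V\setminus\{5\}$, $V\setminus\{6\}$, and $\{2\}$, listed here in an arc ordering of the dual. This hypergraph satisfies the assumptions of part~3 and has $18$ arc orderings.

\section{The neighborhood hypergraphs}\label{s:graphs}

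The complement of $\calN[G]$ is $\calN(\barG)$. For a concave-round graph $G$, both hypergraphs are doubly CA, since the adjacency relation is symmetric. If $\barG$ is bipartite, the components of $\calN(\barG)$ are the color classes of the components of $\barG$, with an isolated vertex giving a single class.

Part~2 of the next theorem is new. Part~1 also follows from~\cite{KKV} together with the results of Tucker~\cite{T} and Roberts~\cite{R}. We derive it here to show that Theorem~\ref{thm:count} contains the first assertion of Theorem~\ref{thm:kkv}.2. The second assertion is the case $c=d=2$ of Theorem~\ref{thm:tight}, applied to $\calN(\barG)$.

\begin{theorem}\label{thm:graphs}
Let $G$ be a twin-free concave-round graph with at least three vertices.
\begin{bfenumerate}
\item If $\barG$ is non-bipartite and $G$ has $c$ components, of which $d$ contain an edge, then $a(\calN[G])=(c-1)!\,2^{d-1}$.
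\item If $\barG$ is bipartite, then $a(\calN[G])=(c-1)!\,2^{m-1}(3/8)^f$, where $c$, $m$, and $f$ are the parameters of $\calN(\barG)$ from Theorem~\ref{thm:count}.2. If $\barG$ is also connected, this number is $2^{m-1}$, $3\cdot2^{m-4}$, or $9\cdot2^{m-7}$, according as $f=0$, $1$, or $2$. It equals $2$ exactly when $m=2$.
\end{bfenumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Put $\calH=\calN[G]$. The graph $\barG$ has an induced odd cycle $D$. Restricted to $D$, the open neighborhoods of its vertices are the edges of another cycle. Hence $\coH$ is not an interval hypergraph, and it is connected by Lemma~\ref{lem:comp}. In particular, $G$ has no vertex adjacent to all others, and $\coH^{\,*}$ is isomorphic to $\coH$.

Let $U$ be a component of $G$ with $|U|\ge2$. No hyperedge in $U$ is a singleton, so $U$ contains no tail of $\calH$. Suppose that a nonempty set $X\subsetneq U$ is comparable with all hyperedges in $U$. For each $y\in U\setminus X$ we have $N[y]\supseteq X$. Thus, for each $x\in X$, the set $N[x]$ contains $U\setminus X$ and therefore also contains $X$. That is, $N[x]=U$ for all $x\in X$.

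If $c\ge2$, twin-freeness now forces $|X|=1$. Hence $m(U)=1$, and $U$ has no fork. Theorem~\ref{thm:count}.2 gives the formula.

If $c=1$, no such $X$ exists, so $\calH$ is indecomposable. It is not a union of two chains: vertices with comparable closed neighborhoods are adjacent, so two chains would cover $G$ by two cliques. Finally, suppose that $\coH$ has a tail $\{x_1,x_2,\dots\}$. In $\coH^{\,*}$, the element $\{x_1\}$ belongs only to $x_1^*$, and removing it from $x_1^*$ leaves the arc $x_2^*$. We can therefore cut the dual circle next to this element so that $x_1^*$ becomes an interval. All other arcs avoid the element and become intervals too. This is impossible, as $\coH^{\,*}$ is not an interval hypergraph. So $t=0$, and Theorem~\ref{thm:count}.1 gives $a(\calH)=1$.

{\bf 2.} The hypergraph $\calN(\barG)$ is disconnected and has the same arc orderings as $\calN[G]$, so Theorem~\ref{thm:count}.2 applies. If $\barG$ is connected, then $c=2$. Each color class $U$ has at least two vertices, for otherwise the other class would contain twins. Thus $m(U)\ge1$, and $m(U)\ge4$ if $U$ has a fork. The last assertion follows.
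\end{proof}

For example, let $\barG$ be the half-graph with classes $\{u_1,\dots,u_k\}$ and $\{v_1,\dots,v_k\}$, $k\ge2$, and edges $u_iv_j$ for $i\le j$. Then $m=2k-2$ and $f=0$, so $a(\calN[G])=2^{2k-3}$. This makes exact the exponential growth observed in~\cite{KKV}. For an example with two forks, let $\barG$ be obtained from $K_{3,3}$ by attaching a pendant vertex to each of two vertices on either side. Then $m=10$, $f=2$, and $a(\calN[G])=72$.

\section{Intersection representations of bigraphs}\label{s:bigraphs}

Let $F$ be a bipartite graph with nonempty vertex classes $U$ and $W$. Its \emph{bipartite complement} is obtained by exchanging edges and non-edges between $U$ and $W$. Here we call $F$ twin-free if no two vertices have the same open neighborhood.

A \emph{proper arc representation} of $F$ assigns a closed arc of a circle to each vertex, subject to two conditions. Vertices $u\in U$ and $w\in W$ are adjacent exactly when their arcs intersect, and no arc properly contains another arc of the same class. If such a representation exists, $F$ is a \emph{proper circular-arc bigraph}; see~\cite{Basu,Safe21}. For twin-free $F$, the starting points of the arcs define circular orders on $U$ and on $W$, which we call the \emph{geometric orders}.

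\begin{theorem}\label{thm:bigraphs}
Let $F$ be twin-free, and suppose that $F$ and its bipartite complement are connected. Then all proper arc representations of $F$ have the same pair of geometric orders, up to simultaneous reversal.
\end{theorem}

\begin{proof}
Consider the hypergraph $\calH=\{N(w):w\in W\}$ on $U$. By the assumptions, no $N(w)$ equals $\emptyset$ or $U$, the hypergraph is twin-free, and both $\calH$ and $\coH$ are connected. In particular, $n=|U|\ge3$.

Take a proper arc representation and unroll the circle onto the real line. The copies of the arcs representing $U$ form a sequence of intervals $I_i$, $i\in\bbZ$, in which both endpoints increase. This sequence runs periodically through the geometric order on $U$. The arcs representing $W$ give a similar sequence $J_j$.

The set $S_j=\{i:I_i\cap J_j\ne\emptyset\}$ is an interval of integers, and both of its ends are nondecreasing in $j$. It projects onto the neighborhood of the vertex represented by $J_j$ and hence is a lift of this hyperedge. Moreover, $S_{j+|W|}=S_j+n$. Thus the geometric order on $U$ is an arc ordering of $\calH$ with the monotone list $(S_j)$. It is tight by Lemma~\ref{lem:mono}, and so it is unique up to reversal by Theorem~\ref{thm:tight}.

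Given two representations, reflect one of them if necessary so that their orders on $U$ agree. The two monotone lists then consist of the same intervals. These intervals are pairwise distinct, because $F$ is twin-free, and each list arranges them lexicographically. Hence the orders on $W$ agree as well.
\end{proof}

\paragraph{Tucker's theorem for bigraphs.}
We finish by relating Theorem~\ref{thm:wind} to the work of Tucker and Safe. Tucker~\cite{T} proved that a concave-round graph is a proper circular-arc graph unless its complement is bipartite. Safe~\cite{Safe21} proved that $F$ is a proper circular-arc bigraph exactly when its biadjacency matrix and the transpose both have the \emph{$D$-circular property}. In our terms, the neighborhood hypergraphs on $U$ and on $W$ must both have tight arc orderings. Recall that $F$ is \emph{convex} if one of these two is an interval hypergraph.

Suppose that both neighborhood hypergraphs are CA and that neither $F$ nor its bipartite complement is convex. By Lemma~\ref{lem:comp}, neither graph has an isolated vertex. So each of the two hypergraphs is the dual of the other, up to merging twins, and Theorem~\ref{thm:wind} applies to both. We obtain a bipartite counterpart of Tucker's theorem: \emph{if the biadjacency matrix of $F$ has the circular ones property for rows and columns, then $F$ is a proper circular-arc bigraph, or $F$ or its bipartite complement is convex.}

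\end{document}
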